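# Hypermaps with regular boundary conditions: algebraicity in every topology, and the exact solution of the alternating boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baillard, Carrance and Eynard proved that the generating function of planar hypermaps with bounded face degrees and one alternating boundary is algebraic. We prove algebraicity in every genus, for any number of boundaries, when each boundary condition ranges over an arbitrary regular language. For alternating boundaries we give closed formulas for the disk and the cylinder, for all face weights. We also compute the degree and genus of the disk curve. The genus is 5 for Ising triangulations and 1 in zero magnetic field, which disproves the conjecture that it is always 0.

## 1. Introduction

### 1.1 Definitions

Fix $d,\tilde d\ge2$. Let $w_1,\dots,w_n$ be nonempty words in $A,B$. Take $n$ rooted polygons, the *boundaries*, whose sides spell these words. Add any number of unlabelled inner polygons of two kinds:

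- white $i$-gons ($i\le d$), with all sides marked $A$ and weight $t_i$;
- black $j$-gons ($j\le\tilde d$), with all sides marked $B$ and weight $\tilde t_j$.

A *hypermap* is a gluing of the $A$-sides to the $B$-sides that produces a connected closed oriented surface. Each vertex has weight $t$. Write
$$\langle w_1;\dots;w_n\rangle_h\in\mathcal R:=\mathbb C[[t,t_1,\dots,t_d,\tilde t_1,\dots,\tilde t_{\tilde d}]]$$
for the generating function in genus $h$. We omit $h$ when it is $0$.

Set $\langle1\rangle=t$. Every other bracket with an empty word as an argument is $0$. Brackets are invariant under cyclic rotation of each word, and we extend them multilinearly. An edge weight can be restored by rescaling.

The alternating disk function is
$$f(\omega)=\Big\langle\frac1{\omega-BA}\Big\rangle=\sum_{r\ge0}\frac{F_r}{\omega^{r+1}},\qquad\text{and we put}\qquad \xi=\omega\,(1-f(\omega)).$$
In the notation of [BCE], with edge weight $c=1$, we have $\hat f=f-1$.

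Let $v(x)=\sum t_ix^{i-1}$ and $\tilde v(y)=\sum\tilde t_jy^{j-1}$. The usual spectral curve is
$$x(z)=z+\sum_{k=0}^{\tilde d-1}\alpha_k(R/z)^k,\qquad y(z)=R/z+\sum_{k=0}^{d-1}\beta_kz^k,$$
where $R,\alpha_k,\beta_k\in\mathcal R$ are the algebraic series determined by
$$\beta_k=[z^k]v(x(z)),\qquad \alpha_k=[z^k]\tilde v(y(R/z)),\qquad R=t+[z^{-1}]v(x(z)).\tag{1}$$

### 1.2 Previous results

*Boundedly many colour changes.* Monochromatic boundaries are solved in all topologies [Ey, CEO, AB, BCCG]. Boundaries with a fixed number of colour changes were treated by Eynard and Orantin [EO1, EO2]. A recent bijective approach is [BEL].

*Free boundaries.* For Ising triangulations, free boundary conditions and boundary magnetic fields were studied in [COT, ANW].

*One alternating boundary.* Bouttier and Carrance [BC] found a rational parametrization of $(\omega,f)$ for constellations. They also indicated that algebraicity in general follows from [BJ]. Baillard, Carrance and Eynard [BCE] proved that $f$ is algebraic for all $d,\tilde d$ and gave an elimination strategy. For Ising quadrangulations they checked by computer that the curve has genus 0, and they parametrized it in the symmetric case. In their Section 6 they ask for the general equation and conjecture that the genus is always 0. They also expect topological recursion to hold.

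*Two alternating boundaries.* Chebasov [Ch] derived a functional equation for the cylinder and solved it for constellations.

### 1.3 New results

Let $\mathbf u$ be a finite set of further indeterminates. A *rational boundary series* is a noncommutative series
$$S=\lambda\,(1-aA-bB)^{-1}\nu .$$
Here $\lambda$ is a row vector, $\nu$ is a column vector and $a,b$ are square matrices, all over $\mathbb C[\mathbf u]$, and $a,b$ vanish at $\mathbf u=0$. For every regular language $\mathcal L$, the series $\sum_{w\in\mathcal L}u_1^{|w|_A}u_2^{|w|_B}w$ is of this form: use the transition matrices of a deterministic automaton.

**Theorem 1.** For all $h\ge0$, $n\ge1$ and all rational boundary series $S_1,\dots,S_n$, the series $\langle S_1;\dots;S_n\rangle_h$ is algebraic over $\mathbb C(t,t_i,\tilde t_j,\mathbf u)$.

The algebraicity theorem of [BCE] is the case $h=0$, $n=1$, $\mathcal L=(BA)^*$. Theorem 1 covers, for example, every periodic boundary condition in every topology. It fails for context-free languages (Remark 6). Its proof does not produce an equation, but for alternating boundaries we obtain explicit ones.

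To state them, we allow some face weights to be set to zero or identified with each other, keeping $t_d,\tilde t_{\tilde d}\ne0$. Let $\mathbb K$ be an algebraic closure of the fraction field of the resulting power series ring. Let $m\geq 1$ divide all allowed face degrees, and put
$$d=mp,\qquad \tilde d=mq,\qquad N=p+q,\qquad Z=z^m.$$
By (1), $x(z)/z$ and $zy(z)$ depend only on $Z$. Hence
$$\Xi(Z)=x(z)y(z)=t_dZ^p+\dots+\tilde t_{\tilde d}R^{\tilde d}Z^{-q}\qquad\text{and}\qquad \chi(Z)=x(z)^m$$
are Laurent polynomials in $Z$. In Puiseux series at $\xi=\infty$, the equation $\Xi(Z)=\xi$ has $p$ *large* roots $Z_1,\dots,Z_p$, of order $\xi^{1/p}$. It has $q$ *small* roots $Z_{p+1},\dots,Z_N$, of order $\xi^{-1/q}$.

**Theorem 2 (disk).** Let $\mu_k=[z^{-1}]\,x'(z)x(z)^{k-1}y(z)^k$. Then
$$\omega=\xi\exp\sum_{k\ge1}\frac{\mu_k}{k\,\xi^k},\qquad F_r=\frac1r[s^{r+1}]\exp\Big(r\sum_{k\ge1}\frac{\mu_ks^k}k\Big)\quad(r\ge1).\tag{2}$$
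Moreover,
$$\omega=\frac{(-1)^{p-1}\,\xi^2}{t_d\,\chi(Z_1)\cdots\chi(Z_p)}.\tag{3}$$
Consequently, if $C$ is the companion matrix of $Z^q(\Xi(Z)-\xi)/t_d$, then $\omega$ and $\xi=\omega(1-f)$ satisfy the polynomial equation
$$\det\Big(\xi^2\,\mathrm{Id}+(-1)^pt_d\,\omega\,{\textstyle\bigwedge^p}\chi(C)\Big)=0.\tag{4}$$

Formula (2) does not involve $d$ or $\tilde d$, so it also holds coefficientwise for unbounded degrees.

Let $\mathcal C$ be the smooth projective curve with function field $\mathbb K(\omega,f)=\mathbb K(\omega,\xi)$. In the *full model of type* $(m,p,q)$, the allowed degrees are all multiples of $m$ in $[2,d]$ for white faces and in $[2,\tilde d]$ for black faces. Their weights are independent. We exclude the Gaussian case $d=\tilde d=2$.

**Theorem 3 (degree and genus).** In the full model of type $(m,p,q)$:

(a) After division by a power of $\xi$, the polynomial (4) is irreducible in $\mathbb K[\xi,\omega]$.

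(b) Let $c(p,q)$ be the number of orbits of the permutation $(1\cdots p)(p+1\cdots N)$ on $p$-subsets of $\{1,\dots,N\}$. The genus $g$ of $\mathcal C$ satisfies
$$2g-2=\frac{(p-1)(q-1)}{N-1}\binom Np-c(p,q).$$
It is zero if and only if $\min(p,q)=1$ or $p=q=2$.

(c) Put $\theta=m-\frac1p-\frac1q$ and $(e)_+=\max(e,0)$. The degree of $f$ over $\mathbb K(\omega)$ is
$$\sum_{k\ge0}\binom pk\binom qk\Big((mk-2)_++(1-k\theta)_+\Big).$$

In addition:

(d) For Ising triangulations in zero field ($d=\tilde d=3$, $t_i=\tilde t_i$, $t_1=0$), the curve $\mathcal C$ has genus 1.

The first values in (b) are:

| $(p,q)$ | $(1,q)$ | $(2,2)$ | $(2,3)$ | $(2,4)$ | $(3,3)$ | $(3,4)$ | $(4,4)$ |
|---|---|---|---|---|---|---|---|
| $g$ | 0 | 0 | 2 | 3 | 5 | 16 | 36 |

Both previously solved families are among the genus-zero exceptions. Constellations have $p=1$. Ising quadrangulations have $m=p=q=2$, and (c) gives the degree 3 found in [BCE]. Ising triangulations have $m=1$ and $p=q=3$, hence genus 5 and degree 11.

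For a function $\phi$ of $\xi$ write $\phi^{(k)}=\phi(\xi_k)$, and put $\mathcal B(\phi,\psi)=d\phi\,d\psi/(\phi-\psi)^2$. With $\omega_k=\omega(\xi_k)$, define
$$\Omega=\Big\langle\frac1{\omega_1-BA};\frac1{\omega_2-BA}\Big\rangle d\omega_1d\omega_2+\mathcal B(\omega_1,\omega_2).$$

**Theorem 4 (cylinder).** In the setting of Theorem 2,
$$\Omega=m\sum_{i,j=1}^p\mathcal B\big(Z_i^{(1)},Z_j^{(2)}\big)-(d-1)\,\mathcal B(\xi_1,\xi_2).\tag{5}$$
In every full model, $\Omega$ is a rational bidifferential on $\mathcal C\times\mathcal C$ that has poles off the diagonal.

The case $p=1$ of (5) is the main theorem of [Ch]. The standard topological recursion requires $\Omega$ to have poles only on the diagonal, so it cannot hold on $\mathcal C$ in that form.

## 2. Quoted tools

**Tutte's equation.** For a word $w$ put
$$\partial w=\sum_{w=w'Aw''}w'\otimes w'',\qquad \mathcal Dw=\sum_{w=w'Aw''}w''w'.$$
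Let $P$ be a word and let $w_J=(w_j)_{j\in J}$ be the other boundaries. Then
$$\begin{aligned}\langle PB;w_J\rangle_h={}&\langle Pv(A);w_J\rangle_h+\sum_{j\in J}\langle P\,\mathcal Dw_j;w_{J\setminus j}\rangle_h\\&+\sum_{P=P'AP''}\Big(\langle P';P'';w_J\rangle_{h-1}+\sum_{0\le k\le h,\ I\subseteq J}\langle P';w_I\rangle_k\langle P'';w_{J\setminus I}\rangle_{h-k}\Big).\end{aligned}\tag{6}$$
This is the standard edge-removal equation [Ey, EO2]. The last side $B$ is glued to a white face, to another boundary, or to its own boundary. In the last case, deleting the edge either cuts a handle or disconnects the map.

**Monochromatic boundaries.** Let $W_{h,n}=\langle(x_1-A)^{-1};\dots;(x_n-A)^{-1}\rangle_h$, and put $W=W_{0,1}$ and $Y=v+W$. Let $z(x)=x+O(1)$ be the series inverse to $x(z)$. We use three facts from [Ey, Ch. 8], [CEO], [AB] and [BCCG, §2].

- **(M1)** $Y(x(z))=y(z)$.
- **(M2)** $W_{0,2}(x_1,x_2)+\dfrac1{(x_1-x_2)^2}=\dfrac{z'(x_1)z'(x_2)}{(z(x_1)-z(x_2))^2}$.
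- **(M3)** Every other $W_{h,n}$ is a rational function of the $z(x_i)$, with coefficients algebraic over $\mathbb C(t,t_i,\tilde t_j)$. This is a consequence of topological recursion.

In particular, all $W_{h,n}$ are algebraic. Algebraic power series remain algebraic when variables are identified or set to zero.

**Popescu's nested approximation theorem** [Po, Theorem 1.4]. Consider a finite polynomial system whose coefficients are algebraic power series in $X_1,\dots,X_r$ over a field. Suppose it has a formal power series solution whose $i$-th component involves only $X_1,\dots,X_{r_i}$. Then it has a solution in algebraic power series with the same restrictions.

## 3. Proof of Theorem 1

The idea is to peel $G\,(1-sA)^{-1}$, where $G$ is the whole matrix $(1-aA-bB)^{-1}$. The equations then close with a single catalytic variable $s$. Matrix linearization is also used in free probability [An]. The next lemma is a known type of application of Popescu's theorem; compare [NY].

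**Lemma 5.** Let $\mathbf p$ be a finite set of variables and let $\Delta M=(M-M|_{s=0})/s$. Suppose a vector $M$ over $\mathbb C[[\mathbf p,s]]$ satisfies
$$M=E+Q(M,\Delta M,\dots,\Delta^kM).$$
Assume that $E$ is algebraic, and that $Q$ is a polynomial map whose coefficients are algebraic series in the ideal $(\mathbf p)$. Then $M$ is algebraic.

*Proof.* The operator $\Delta$ preserves each ideal $(\mathbf p)^r$. So two solutions that agree modulo $(\mathbf p)^r$ agree modulo $(\mathbf p)^{r+1}$, and the solution is unique.

The equation is equivalent to the polynomial system
$$M_0=E+Q(M_0,\dots,M_k),\qquad M_i=c_i+sM_{i+1}\quad(0\le i<k),$$
where the unknowns $c_i$ must not involve $s$. By Popescu's theorem this system has an algebraic solution. By uniqueness, its component $M_0$ is $M$. ∎

**Closure properties.** Rational boundary series are closed under sums, by taking block-diagonal matrices. For products, let $S=\lambda(1-L)^{-1}\nu$ and $S'=\lambda'(1-L')^{-1}\nu'$, with $L=aA+bB$ and $L'=a'A+b'B$. Put
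$$\Gamma=\begin{pmatrix}1&-\nu\lambda'\\0&1\end{pmatrix},\qquad L''=\operatorname{diag}(L,L').$$
The upper right block of $(\Gamma-L'')^{-1}=(1-\Gamma^{-1}L'')^{-1}\Gamma^{-1}$ is $(1-L)^{-1}\nu\lambda'(1-L')^{-1}$. Hence $SS'$ is rational.

If $G=(1-aA-bB)^{-1}$, then $\partial G_{ij}=\sum_k(Ga)_{ik}\otimes G_{kj}$. We abbreviate this to $\partial G=Ga\otimes G$. It follows that $\mathcal D(\lambda G\nu)=\sum_k(G\nu)_k(\lambda Ga)_k$ is rational.

**The induction.** Call $S_i$ *plain* if it equals $(1-uA)^{-1}$ for some $u\in\mathbf u$. We induct on $2h+n$, and then on the number of non-plain arguments, for all sets $\mathbf u$ at once. If all arguments are plain, (M1)–(M3) give the result.

Otherwise we may assume that $S_1=\lambda G\nu$ is not plain. Let $s$ be a new variable, $U=(1-sA)^{-1}$ and $J=\{2,\dots,n\}$. For $k\le h$ and $I\subseteq J$ define
$$M_{k,I}=\langle GU;S_I\rangle_k,\qquad M^\circ_{k,I}=M_{k,I}|_{s=0},\qquad E_{k,I}=\langle U;S_I\rangle_k .$$
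Brackets of matrices are taken entrywise.

We have $G=1+aAG+bBG$ and $\Delta U=UA$. By cyclic invariance,
$$M_{h,J}=E_{h,J}\,\mathrm{Id}+a\,\Delta M_{h,J}+b\,\langle GUB;S_J\rangle_h .$$
Apply (6) to the last term, using $\partial(GU)=Ga\otimes GU+s\,GU\otimes U$. This gives
$$\begin{aligned}M_{h,J}={}&E_{h,J}\,\mathrm{Id}+a\,\Delta M_{h,J}+b\,v(\Delta)M_{h,J}+b\,\Psi\\&+b\sum_{k,I}\big(M^\circ_{k,I}\,a\,M_{h-k,J\setminus I}+s\,M_{k,I}\,E_{h-k,J\setminus I}\big),\end{aligned}\tag{7}$$
where
$$\Psi=\langle Ga;GU;S_J\rangle_{h-1}+s\langle GU;U;S_J\rangle_{h-1}+\sum_{j\in J}\langle GU\,\mathcal DS_j;S_{J\setminus j}\rangle_h .$$
In the first term of $\Psi$, the inner matrix index is summed.

The entries of $\Psi$ are sums of brackets of rational series with a smaller value of $2h+n$, so they are algebraic. The same holds for $M_{k,I}$, $M^\circ_{k,I}$ and $E_{k,I}$ when $(k,I)\ne(h,J)$. The series $E_{h,J}$ has one fewer non-plain argument, so it is algebraic too.

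Finally, $M^\circ_{h,J}=M_{h,J}-s\Delta M_{h,J}$, and $a,b$ vanish at $\mathbf u=0$. So Lemma 5 applies to (7), with $\mathbf p=(t,t_i,\tilde t_j,\mathbf u)$. Hence $M_{h,J}$ is algebraic, and so is $\langle S_1;S_J\rangle_h=\lambda M^\circ_{h,J}\nu$. ∎

**Remark 6.** The theorem fails for the context-free language $\{A^{2r}B^{2r}\}$. Keep only the face weights $t_2,\tilde t_2$, and put $\tau=t_2\tilde t_2$. Collapsing the digons of a disk gives a tree, that is, a noncrossing pairing of the boundary sides. Pairs $AA$, $BB$, $AB$ have weights $\tilde t_2$, $t_2$, $1$, each divided by $1-\tau$. Thus
$$\langle A^{2r}B^{2r}\rangle=t^{2r+1}(1-\tau)^{-2r}\pi_r(\tau),$$
where $\pi_r$ is a polynomial of degree $r$ with leading coefficient $\mathrm{Cat}_r^2$.

If $\sum u^r\langle A^{2r}B^{2r}\rangle$ were algebraic, then rescaling $u$ would make $\sum u^r\sigma^r\pi_r(1/\sigma)$ algebraic. Setting $\sigma=0$ would make $\sum\mathrm{Cat}_r^2u^r$ algebraic. This is impossible, because $\mathrm{Cat}_r^2\sim16^r/(\pi r^3)$ [Fl].

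## 4. Proof of Theorem 2

We rewrite the kernel equation of [BC, BCE] as a Wiener–Hopf factorization and take its logarithm, as in lattice path enumeration [Ge].

To treat the cylinder at the same time, fix a boundary series $S$ and let $\epsilon^2=0$. Put $\langle P\rangle^\epsilon=\langle P\rangle+\epsilon\langle P;S\rangle$. By (6), this functional satisfies the disk equation with the additional term $\epsilon\langle P\,\mathcal DS\rangle$.

From now on, $U=(x-A)^{-1}$ and $G=(\omega-BA)^{-1}$. We work with Laurent series in $1/\omega$ whose coefficients are Laurent series in $1/x$. Truncations such as $[\cdot]_{<0}$ refer to powers of $x$. Up to and including (10), the series $f,\xi,W,Y$ are defined using $\langle\cdot\rangle^\epsilon$. Put
$$M=\langle UG\rangle^\epsilon,\qquad L=\langle UGB\rangle^\epsilon,\qquad T=\langle UG\,\mathcal DS\rangle,$$
$$\rho=1-f=\xi/\omega,\qquad K=\xi-xY,\qquad H=\rho+xM.$$
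Since $xM=f+O(1/x)$, we have $H=1+O(1/x)$.

We have $\partial(UG)=U\otimes UG+UGB\otimes G$. So Tutte's equation reads $L=[vM]_{<0}+WM+Lf+\epsilon T$. Also, cyclic invariance gives $[xL]_{<0}=\langle UGBA\rangle^\epsilon$. Therefore
$$\rho L=[YM]_{<0}+\epsilon T,\qquad [xL]_{<0}=\omega M-W.\tag{8}$$
Eliminating $L$ gives $[KM]_{<0}=\rho W+\epsilon[xT]_{<0}$. Add the identity $[K\rho/x]_{<0}=\rho\xi/x-\rho W$ and multiply by $x$. The result is $[KH]_{\le0}=\rho\xi+\epsilon[x^2T]_{\le0}$. In other words,
$$KH=D+\epsilon[x^2T]_{\le0},\qquad D=-t_dx^d+\dots+\xi^2/\omega,\tag{9}$$
where $D$ is a polynomial in $x$.

The series $K/\xi$, $H$ and $D/\xi$ are all $1+O(1/\omega)$, so their logarithms are defined. The series $\log H$ contains only negative powers of $x$. The series $\log(D/\xi)$ and $1/D$ contain only nonnegative powers. Divide (9) by $\xi$, take the logarithm and extract $[x^0]$:
$$[x^0]\log\Big(1-\frac{xY}\xi\Big)=\log\frac\xi\omega+\epsilon\,[x^0]\frac{x^2T}D.\tag{10}$$

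Now set $\epsilon=0$. By (M1) and the invariance of formal residues under change of variable,
$$[x^0](xY)^k=[x^{-1}]x^{k-1}Y^k=\mu_k.$$
So (10) is the first formula in (2).

With $s=1/\xi$, that formula reads $s=\omega^{-1}\exp\sum\mu_ks^k/k$. Since $s^{-1}=\omega-\sum_{r\geq 0} F_r\omega^{-r}$, Lagrange inversion gives the second formula.

For $i\le p$, each of the $m$ solutions of $z^m=Z_i$ has order $\xi^{1/d}$. We may therefore substitute $x=x(z)$ in $KH=D$. By (M1), $K$ vanishes at these $d$ points. They are distinct, because their leading terms are the $d$ values of $(\xi/t_d)^{1/d}$. So they are all the roots of $D$.

The $m$ roots attached to $Z_i$ are the roots of $x^m-\chi(Z_i)$. Hence
$$D=-t_d\prod_{i=1}^p\big(x^m-\chi(Z_i)\big).$$
Setting $x=0$ gives (3).

For a $p$-subset $I$ of $\{1,\dots,N\}$, put
$$\omega_I=\frac{(-1)^{p-1}\xi^2}{t_d\prod_{i\in I}\chi(Z_i)}.\tag{11}$$
The eigenvalues of $\bigwedge^p\chi(C)$ are the products $\prod_{i\in I}\chi(Z_i)$. So the determinant in (4) equals $\prod_I\xi^2(1-\omega/\omega_I)$, which vanishes by (3). It is a polynomial in $\xi$ and $\omega$, because $\det C$ is nonzero and independent of $\xi$. ∎

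## 5. Proof of Theorem 3

The field $\mathbb K$ is algebraically closed, of characteristic zero and of the cardinality of the continuum. It is therefore abstractly isomorphic to $\mathbb C$, and we may use monodromy and the Riemann–Hurwitz formula. Let $\mathfrak G\subseteq\mathfrak S_N$ be the monodromy group of $\Xi:\mathbb P^1\to\mathbb P^1$, and let $I_0=\{1,\dots,p\}$.

**Lemma 7.** If $(d,\tilde d)\ne(2,2)$, then $\xi:\mathcal C\to\mathbb P^1$ is the cover given by the action of $\mathfrak G$ on the orbit of $I_0$.

*Proof.* The group $\mathfrak G$ is the Galois group of $\Xi(Z)-\xi$ over $\mathbb K(\xi)$. An element $\sigma$ sends $\omega=\omega_{I_0}$ to $\omega_{\sigma I_0}$.

At $\xi=\infty$, the series $\chi(Z_i)$ has exact order $\xi^{1/p}$ for a large root and $\xi^{m-1/q}$ for a small root. Thus
$$\omega_I\ \text{ has exact order }\ \xi^{1-k\theta},\qquad\text{where } k=|I\setminus I_0|.\tag{12}$$
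Since $\theta=m(1-1/d-1/\tilde d)>0$, we have $\omega_I=\omega_{I_0}$ only for $I=I_0$. So $\omega$ and $I_0$ have the same stabilizer. ∎

**Lemma 8.** In a full model, $\Xi$ has $N$ simple critical points in $\mathbb K^*$, with distinct nonzero critical values.

*Proof.* The derivative $\Xi'$ has exactly $N$ nonzero roots, counted with multiplicity. The claim amounts to the nonvanishing of a polynomial in the coefficients of $\Xi$. These coefficients are convergent series, by (1) and the implicit function theorem. So it suffices to find small numerical weights that give $N$ distinct nonzero critical values.

By (1), $R/t$ is a unit, so we may use $R=\gamma^2$ as a parameter in place of $t$. Since $t_1=\tilde t_1=0$, equation (1) gives
$$\alpha_k=\tilde t_{k+1}+O(R),\qquad\beta_k=t_{k+1}+O(R).$$
The error terms have order at least two in the face weights. We fix the face weights, let $\gamma\to0$, and find critical points on three scales. In each case, simple critical points of the limit persist by Hurwitz's theorem.

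*The two outer scales.* For fixed $Z$, the function $\Xi$ tends to $\Pi(Z)=\sum t_{mi}Z^i$. For fixed $Z'=R^m/Z$, it tends to $\tilde\Pi(Z')=\sum\tilde t_{mj}Z'^j$.

For generic weights, the nonzero critical points of $\Pi$ are simple and have distinct nonzero values. To see this, start from the lowest allowed monomial and add one monomial of the next degree at a time, with a very small coefficient. Each step perturbs the old critical values slightly and creates one very large new value. The same holds for $\tilde\Pi$, and rescaling $\Pi$ makes the two sets of values disjoint.

These two scales give critical values with distinct nonzero limits. Their number is $N-2$ if $m\ge2$, and $N-4$ if $m=1$.

*The middle scale for $m\ge2$.* Put $z=\gamma w$. Then
$$\Xi=e(\gamma)+\gamma^m\big(t_mw^m+\tilde t_mw^{-m}+O(\gamma)\big),$$
where $e(\gamma)\sim\gamma^2(1+t_2\tilde t_2)$ does not depend on $w$. This gives two critical points in $Z$, with values
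$$e(\gamma)\pm2\gamma^m\big(\sqrt{t_m\tilde t_m}+o(1)\big).$$
For small weights these values are distinct and nonzero, and they tend to $0$.

*The middle scale for $m=1$.* Now
$$\Xi=\gamma^2\big(1+t_2\tilde t_2+t_2w^2+\tilde t_2w^{-2}\big)+\gamma^3\psi(w)+O(\gamma^4).$$
The function $\psi$ is odd, because $\Xi$ is invariant under $(\gamma,w)\mapsto(-\gamma,-w)$. It equals $t_3w^3+\tilde t_3w^{-3}$ up to terms of order at least two in the face weights.

There is a critical point near each of the four roots $w_0$ of $w^4=\tilde t_2/t_2$. Its value is
$$\gamma^2\big(1+t_2\tilde t_2+2t_2w_0^2\big)+\gamma^3\psi(w_0)+O(\gamma^4).\tag{13}$$
Since $\max(d,\tilde d)\ge3$, generic weights satisfy $t_3w_0^3+\tilde t_3w_0^{-3}\ne0$. After multiplying all face weights by a small constant, we get $\psi(w_0)\ne0$. The first term of (13) then separates $w_0$ from $\pm iw_0$, and the second separates $w_0$ from $-w_0$. So the four values are distinct and nonzero, and they tend to $0$. ∎

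**Proof of (a).** By Lemma 8, the transitive group $\mathfrak G$ is generated by transpositions, so $\mathfrak G=\mathfrak S_N$. By Lemma 7, $\omega$ has degree $\binom Np$ over $\mathbb K(\xi)$. This is the degree of (4) in $\omega$, so (4) is irreducible over $\mathbb K(\xi)$. Its coefficient of $\omega^0$ is a power of $\xi$, so its content is a power of $\xi$.

**Proof of (b).** There are $N$ finite branch values. Each acts on $p$-subsets as a product of $\binom{N-2}{p-1}$ disjoint transpositions. The monodromy at infinity is $(1\cdots p)(p+1\cdots N)$. By Riemann–Hurwitz,
$$2g-2=-2\binom Np+N\binom{N-2}{p-1}+\binom Np-c(p,q).$$
Since $N\binom{N-2}{p-1}=\frac{pq}{N-1}\binom Np$, this is the stated formula.

If $\min(p,q)=1$ then $c(p,q)=2$, and $c(2,2)=4$. In these cases $g=0$.

In all other cases $(2p-3)(2q-3)\ge3$, which is equivalent to $\frac{(p-1)(q-1)}{N-1}\ge\frac12$. At most two subsets are fixed at infinity, so $c(p,q)\le\frac12\binom Np+1$. Hence $2g-2\ge-1$, and $g>0$.

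**Proof of (c).** The degree is the number of poles of $\omega$ on $\mathcal C$. If $\xi\ne0,\infty$, then no $\chi(Z_i)$ vanishes, so by (11) there is no pole. By (12), the poles above $\xi=\infty$ have total order $\sum_k\binom pk\binom qk(1-k\theta)_+$.

By Lemma 8, the cover is unramified above $\xi=0$. There, $q$ of the roots $Z_i$ are simple zeros of $x(z)/z$, and $\chi$ vanishes at them to order $m$. At the other $p$ roots, $\chi\ne0$. There are $\binom pk\binom qk$ subsets that contain exactly $k$ roots of the first kind. At each of them, $\omega$ has valuation $2-mk$. Summing the pole orders gives (c).

**Proof of (d).** By symmetry $\alpha_k=\beta_k$, so $y(R/z)=x(z)$. Hence $\Xi(\gamma w)=\Phi(w+1/w)$ for a cubic polynomial $\Phi$. The finite branch values of $\Xi$ are $\Phi(2)$, $\Phi(-2)$ and the two critical values of $\Phi$.

These four values are distinct, by the expansions in the proof of Lemma 8. The outer scales give a value with nonzero limit. Formula (13) at $w_0=1,-1,i$ gives three more distinct values, since $\psi(1)\ne0$ for small weights.

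The six roots form three pairs $\{w,1/w\}$, which $\mathfrak G$ permutes. The set $I_0$ contains one root from each pair, and there are eight such transversals. The branch values act on them as follows.

- Each of $\Phi(\pm2)$ swaps the two roots of one pair. This gives four 2-cycles on transversals. Conjugating by the transitive group $\mathfrak G$ gives all three swaps, so the orbit of $I_0$ consists of all eight transversals.
- Each critical value of $\Phi$ gives an involution that exchanges two pairs and fixes the remaining two roots. This gives two 2-cycles.
- Infinity gives two fixed points and two 3-cycles.

By Lemma 7 and Riemann–Hurwitz, $2g-2=-16+2\cdot4+2\cdot2+4=0$. ∎

## 6. Proof of Theorem 4

From now on, all series are taken at $\epsilon=0$, and $\omega'=d\omega/d\xi$. Differentiating the $\epsilon^0$ part of (10) gives
$$\omega'/\omega=2/\xi-[x^0]K^{-1}.\tag{14}$$
At fixed $\omega$, the $\epsilon$-coefficients of $\xi$ and $Y$ in (10) are $-\omega\langle G;S\rangle$ and $\langle U;S\rangle$. By (14), the $\epsilon^1$ part of (10) is therefore
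$$\omega'\,\langle G;S\rangle=[x^{-1}]\frac{\langle U;S\rangle}K+[x^0]\frac{x^2T}D,\qquad T=\langle UG\,\mathcal DS\rangle.\tag{15}$$
The last term depends only on $[x^2T]_{\le0}$.

**Step 1: a monochromatic second boundary.** Take $S=A^k$ with $k\ge1$. Then $T=k[x^{k-1}M]_{<0}$, so $[x^2T]_{\le0}=k[x^kH]_{\le0}$. Since $H/D=1/K$, equation (15) becomes
$$\omega'\langle G;A^k\rangle=[x^{-1}]\frac{\langle U;A^k\rangle+kx^{k-1}}K .$$
Multiply by $X^{-k-1}$ and sum over $k$. By (M2), the numerator becomes $\sum_{n\ge1}n\,z(x)^{n-1}z'(x)\,z(X)^{-n-1}z'(X)$.

Put $\kappa_n(\xi)=[z^n](\xi-x(z)y(z))^{-1}$, expanded in powers of $1/\xi$. Changing variables in the residue gives
$$\omega'\Big\langle G;\frac1{X-A}\Big\rangle=\sum_{n\ge1}n\,\kappa_{-n}(\xi)\,z(X)^{-n-1}z'(X).\tag{16}$$

**Step 2: an alternating second boundary.** Subscripts $1,2$ now indicate evaluation at $\omega_1,\omega_2$. Use (15) at $\omega_1$ with $S=\log(1-BA/\omega_2)$. Then $\mathcal DS=-G_2B$, and the resolvent identity gives $T=(L_1-L_2)/(\omega_1-\omega_2)$. By (8), $[x^2L_i]_{\le0}=\omega_iH_i-\xi_i-xW$. Therefore
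$$(\omega_1-\omega_2)[x^0]\frac{x^2T}{D_1}=\omega_1[x^0]\frac1{K_1}-\omega_2[x^0]\frac{H_2}{D_1}-(\xi_1-\xi_2)\frac{\omega_1}{\xi_1^2}.\tag{17}$$

By (14), the first term on the right is $2\omega_1/\xi_1-\omega_1'$. For the second, multiply $\xi_1-\xi_2=K_1-K_2$ by $H_2/D_1$ and use (9):
$$(\xi_1-\xi_2)[x^0]\frac{H_2}{D_1}=[x^0]\Big(\frac{H_2}{H_1}-\frac{D_2}{D_1}\Big)=1-\frac{\xi_2^2\,\omega_1}{\xi_1^2\,\omega_2}.$$
Substitute both expressions into (17). Since $2\xi_1(\xi_1-\xi_2)+\xi_2^2-(\xi_1-\xi_2)^2=\xi_1^2$, we obtain
$$[x^0]\frac{x^2T}{D_1}=\frac1{\xi_1-\xi_2}-\frac{\omega_1'}{\omega_1-\omega_2}.$$

Insert this in (15) and differentiate with respect to $\xi_2$. We have $\partial_{\xi_2}\langle\,\cdot\,;S\rangle=\omega_2'\langle\,\cdot\,;G_2\rangle$. Evaluating the remaining residue with (16) gives
$$\Omega=\mathcal B(\xi_1,\xi_2)+\sum_{n\ge1}n\,\kappa_n(\xi_1)\kappa_{-n}(\xi_2)\,d\xi_1d\xi_2.\tag{18}$$

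**Step 3: summation.** Up to a factor independent of $Z$, the series $1-\Xi(Z)/\xi$ equals
$$\prod_{i\le p}(1-Z/Z_i)\prod_{j>p}(1-Z_j/Z).$$
Take the logarithm and differentiate in $\xi$. For $k\ge1$ this gives
$$\kappa_{mk}\,d\xi=\sum_{i\le p}Z_i^{-k-1}dZ_i,\qquad\kappa_{-mk}\,d\xi=-\sum_{j>p}Z_j^{k-1}dZ_j,$$
while $\kappa_n=0$ if $m\nmid n$. So the sum in (18) equals $-m\sum_{i\le p<j}\mathcal B(Z_i^{(1)},Z_j^{(2)})$.

For each $i$ we have
$$t_d\prod_{j=1}^N\big(Z_i^{(1)}-Z_j^{(2)}\big)=\big(Z_i^{(1)}\big)^q(\xi_1-\xi_2).$$
Applying $d_1d_2\log$ gives $\sum_{j=1}^N\mathcal B(Z_i^{(1)},Z_j^{(2)})=\mathcal B(\xi_1,\xi_2)$. Since $mp=d$, formula (5) follows.

**Step 4: poles.** The right side of (5) is symmetric in the large roots over $\xi_1$, and separately in those over $\xi_2$. By Lemma 7 it is rational on $\mathcal C\times\mathcal C$.

Take two sheets $I,I'$ over a value of $\xi$ that is not a branch value. As $\xi_1\to\xi_2$ on these sheets, the coefficient of $\mathcal B(\xi_1,\xi_2)$ in the singular part of (5) is
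$$m|I\cap I'|-(d-1)=1-m|I\setminus I'|.$$
In a full model every $p$-subset is a sheet. If $m\ge2$, choose $|I\setminus I'|=1$. If $m=1$, then $p,q\ge2$, and we choose $|I\setminus I'|=2$. In both cases $I\ne I'$ and the coefficient is nonzero, so $\Omega$ has a pole off the diagonal. ∎
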